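\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\newcommand{\pv}{\operatorname{p.v.}}

\title[Open filaments at critical regularity]
{Free-Ended Inextensible Filaments in Planar Stokes Flow: Critical Well-Posedness and Its Sharpness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study an inextensible elastic filament with free ends in a planar Stokes fluid at the regularity that is invariant under scaling. Zhou proved local well-posedness for curvature in $H^\mu$ with $\mu>-1/2$. We prove existence, uniqueness and continuous dependence for every embedded filament with curvature in the critical space $H^{-1/2}$, with no smallness assumption. Small critical data give global solutions that straighten exponentially. The result is sharp in three respects: the solution map is not uniformly continuous, it is discontinuous in the supported space $\wt H^{-1/2}$, and existence for the curvature equation fails below the critical index. The main step is an almost monotonicity formula for a critical norm adapted to the free ends.
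\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When an inextensible filament smooths out its wrinkles, it must push the length stored in them through the surrounding fluid, and this compresses the filament. For subcritical data the compression is a perturbation of the bending force. In a planar Stokes fluid this ceases to be true at the critical regularity, even for arbitrarily small data. We show that the motion is nevertheless well posed there.

\subsection{Problem formulation}
Identify $\R^2$ with $\mathbb C$ and let $I=(-1,1)$. A \emph{filament} is a curve $X:\overline I\to\R^2$ together with an angle $\theta$ such that $\p_sX=\tau=e^{i\theta}$. It is \emph{embedded} if $X$ is injective, and its arc-chord constant is
\[
 |X|_*=\inf_{s\ne s'}\frac{|X(s)-X(s')|}{|s-s'|}.
\]
We write $\nu=i\tau$, $\kappa=\theta_s$ and $\mc E=\frac12\int_I\kappa^2$. With a Lagrange multiplier $\lambda$, the internal force is
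\begin{equation}\label{eq:q}
 q=\lambda\tau-\tau_{ss}=(\lambda+\kappa^2)\tau-\kappa_s\nu .
\end{equation}
The fluid has unit viscosity, is at rest at infinity, is driven by the force density $q_s$ on the curve, and transports the curve. In terms of the Stokeslet $G(x)=\frac1{4\pi}(-\log|x|\,\mathrm{Id}+x\otimes x/|x|^2)$, the problem is
\begin{equation}\label{eq:main}
 \p_tX(s)=\int_IG\big(X(s)-X(s')\big)\,q_s(s')\,ds',\qquad
 |\p_sX|=1,\qquad \kappa=0,\ q=0\ \text{ on }\p I .
\end{equation}
The scaling $\theta(s,t)\mapsto\theta(\ell s,\ell^3t)$ preserves the $H^{1/2}$ seminorm of $\theta$. The critical class is therefore $\theta\in H^{1/2}(I)$, or equivalently $\kappa\in H^{-1/2}(I)$.

Here $H^\mu(I)$ consists of restrictions of elements of $H^\mu(\R)$, and $\wt H^\mu(I)$ of the elements supported in $\overline I$. The two spaces agree for $|\mu|<1/2$. We call an evolution \emph{regular} on a time interval $J$ if the filaments are embedded, $\theta\in C(J;H^1)$, $(\kappa,q)\in C(J;\wt H^{3/2}\times\wt H^{1/2})$, and \eqref{eq:q}--\eqref{eq:main} hold. A \emph{solution on $[0,T]$} is regular on $(0,T]$, has a continuous centroid on $[0,T]$, and satisfies $\theta\in C([0,T];H^{1/2}(I))$. No rate of smoothing is imposed as $t\downarrow0$.

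\subsection{Related work}
The closest work is that of Zhou \cite{Zh}. It establishes local well-posedness of \eqref{eq:main}, with Lipschitz dependence, for $\kappa_0\in\wt H^{-1/2+\delta}$, $0<\delta\le1/2$, under the condition $|X_0|_*>0$. It also gives endpoint asymptotics, global solutions for small subcritical data or small energy, and a long-time dichotomy. The local theory is a contraction argument whose constants degenerate as $\delta\to0$. We use it at positive times. For closed inextensible curves, the tension problem is treated in \cite{KLMR} and subcritical well-posedness in \cite{GKM}. We know of no critical result for either model.

Critical theories exist for the extensible Peskin problem \cite{GMS,CN,CS,GH}, and Alazard and Nguyen \cite{AN} reached the endpoint space $H^{3/2}$ for the Muskat equation. These models have no inextensibility constraint. Our data are the open analogue of Weil--Petersson curves, which Bishop \cite{Bi} characterized by an $H^{3/2}$ arclength parametrization. Such curves need not be $C^1$ and may spiral infinitely often.

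Several classical ideas enter the proofs. Uniqueness balances a logarithmic loss against a small exponent, in the spirit of Yudovich \cite{Yu}. Coercivity uses a Whitney extension of averaged jets, as in \cite{JW}. The use of wave packets to disprove uniform continuity is familiar from dispersive equations \cite{KT}. The nonexistence proof uses Hopf's secant argument \cite{Ho}.

\subsection{Main results}

\begin{theorem}[Critical local well-posedness]\label{thm:local}
Let $X_0$ be an embedded filament with $\theta_0\in H^{1/2}(I)$, and let $0<p<1$. There are $T\in(0,1]$ and $\rho,C>0$ such that every filament with $\|\theta(0)-\theta_0\|_{H^{1/2}(I)}<\rho$ is the initial value of exactly one solution on $[0,T]$. The map $\theta(0)\mapsto\theta$ is continuous into $C([0,T];H^{1/2}(I))$. These solutions satisfy
\begin{equation}\label{eq:rate}
 \|\kappa(t)\|_{L^2}\le C\big(t^{-1}\log(2/t)\big)^{1/6},
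\end{equation}
and any two of them satisfy
\begin{equation}\label{eq:holder}
 \sup_{0\le t\le T}\|\tau_1(t)-\tau_2(t)\|_{H^{-1/2}(I)}
 \le C\|\tau_1(0)-\tau_2(0)\|_{H^{-1/2}(I)}^{\,p}.
\end{equation}
\end{theorem}

This is the endpoint $\delta=0$ of \cite[Theorem 1.1]{Zh}. Since the solutions are regular for $t>0$, the endpoint expansions and long-time alternatives of \cite{Zh} apply to them. The small-data theory also reaches the endpoint. Let $\omega_\Lambda<0$ be the spectral bound of the linearized curvature operator $\Lambda$ of \cite{Zh}.

\begin{theorem}[Small critical data]\label{thm:global}
For each $\omega\in(\omega_\Lambda,0)$ there are $\eps_0,C>0$ such that every filament with $\|\kappa_0\|_{H^{-1/2}(I)}\le\eps_0$ is embedded and generates a global solution with
\[
 \|\kappa(t)\|_{H^{-1/2}(I)}\le Ce^{\omega t}\|\kappa_0\|_{H^{-1/2}(I)},\qquad t\ge0 .
\]
\end{theorem}

The subcritical theorem has three further features: Lipschitz dependence, smoothing at the parabolic rate, and continuity in the supported spaces. All three fail at the endpoint.

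\begin{theorem}[Sharpness]\label{thm:sharp}
Let $-1\le\mu\le-1/2$ and $T>0$.
\begin{enumerate}
\item Consider the smooth data in any sufficiently small ball about $\theta=0$ in $H^{1/2}(I)$. On this set, the solution map into $C([0,T];H^{1/2}(I))$ is not uniformly continuous, the solution map is not Lipschitz for the $H^\mu(I)$ norm of the curvature, and $\sup_{t<T}t^{1/6}\|\kappa(t)\|_{L^2}$ is unbounded.
\item There are $\kappa_0^n\in C_c^\infty(I)$, with arc-chord constants at least $1/2$, and times $t_n\to0$, such that $\kappa^n_0\to0$ in $\wt H^\mu(I)$ but $\kappa^n(t_n)\not\to0$ in $\wt H^\mu(I)$.
\item If $\mu<-1/2$, there is $\kappa_0\in\wt H^\mu(I)$ with arc-chord constant $1$ that is not a limit in $H^\mu(I)$ of curvatures of embedded $C^1$ filaments. In particular, no regular evolution has it as initial trace.
\end{enumerate}
\end{theorem}

\begin{remark}
For $-1\le\mu\le0$, the curvature problem is thus well posed for all arc-chord data in $H^\mu(I)$ exactly when $\mu\ge-1/2$, and in $\wt H^\mu(I)$ exactly when $\mu>-1/2$. The obstruction in (3) is topological and concerns the curvature formulation: the underlying curve is straight. We do not decide whether uniqueness can fail for curves rougher than $H^{3/2}$, and we do not treat corners.
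\end{remark}

\subsection{Organization of the paper}
Section~\ref{sec:prelim} introduces the mobility operator and a critical norm $W$. Section~\ref{sec:energy} proves that $W$ is almost decreasing. Sections~\ref{sec:local}, \ref{sec:global} and~\ref{sec:sharp} prove the three theorems in turn. Appendix~\ref{app} contains the proofs of three auxiliary lemmas.

\section{Preliminaries}\label{sec:prelim}

This section fixes notation, records what we use from the subcritical theory, and states the linear estimates.

\subsection{Notation and geometric control}
We write $\|\cdot\|$ for the $L^2$ norm, $r=|s-s'|$, $\Delta f=f(s)-f(s')$ and $d=\operatorname{dist}(s,\p I)$. Let $\mc H$ be the Hilbert transform, with kernel $1/(\pi(s-s'))$. For $f\in\wt H^{1/2}(I)$ put
\[
 Af=(\p_s\mc Hf)|_I,\qquad
 \Gamma f=\frac1\pi\int_\R\frac{|\Delta f|^2}{r^2}\,ds',\qquad
 [f]^2=\dual{Af}{f}=\frac12\int_\R\Gamma f .
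\]
Then $[\,\cdot\,]$ is a dilation invariant equivalent norm on $\wt H^{1/2}(I)$. The definition and the Besov embedding $\dot H^{1/2}\subset\dot B^{1/4}_{4,4}$ give
\begin{equation}\label{eq:basic}
 \int_I\frac{|f|^2}{d}\lesssim[f]^2,\qquad
 \iint_{\R^2}\frac{|\Delta f|^4}{r^2}\lesssim[f]^4 .
\end{equation}
For functions defined only on $I$ put
\[
 Lf=\frac1\pi\pv\!\int_I\frac{\Delta f}{r^2}\,ds',\qquad
 \Gamma_I(f,g)=\frac1\pi\int_I\frac{\Delta f\cdot\Delta g}{r^2}\,ds',\qquad
 [f]_I^2=\frac12\int_I\Gamma_If,
\]
where $\Gamma_If=\Gamma_I(f,f)$. Thus $[\theta]_I\simeq\|\kappa\|_{H^{-1/2}(I)}$. For $f\in H^2(I)$ and $g\in\wt H^{1/2}(I)$,
\begin{equation}\label{eq:product}
 A(fg)=fAg+gLf-\Gamma_I(f,g).
\end{equation}
We also use the interpolation inequalities on $I$,
\begin{equation}\label{eq:interp}
 \|f\|\lesssim\|f\|_{H^{-1/2}}^{2/3}\|f\|_{H^1}^{1/3},\qquad
 \|f\|_\infty\lesssim\|f\|_{H^{-1/2}}^{1/3}\|f\|_{H^1}^{2/3}.
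\end{equation}

\begin{lemma}\label{lem:chord}
If $X_0$ is embedded and $\theta_0\in H^{1/2}(I)$, then $|X|_*$ has a positive lower bound for $\theta$ in a neighborhood of $\theta_0$ in $H^{1/2}(I)$.
\end{lemma}
\begin{proof}
Let $\bar\tau=\Delta X/(s-s')$ be the mean of $\tau$ on $J=[s,s']$. Then
$1-|\bar\tau|^2=\frac1{2|J|^2}\iint_{J^2}|\Delta\tau|^2\le\pi[\theta]_J^2$,
which controls short chords. Long chords are controlled by the injectivity of $X_0$ and by $\|\tau-\tau_0\|_{L^1}$.
\end{proof}

\subsection{The subcritical theory}

\begin{proposition}[Zhou \cite{Zh}]\label{prop:Z}
\begin{enumerate}
\item[(a)] For $0<\delta\le1/2$, an embedded filament with $\theta_0\in H^{1/2+\delta}$ generates a solution that is continuous in $H^{1/2+\delta}$. Nearby data have a common existence time. On compact intervals of positive times, $(\kappa,q)\in\wt H^{3/2}\times\wt H^{1/2}$ depends continuously on the datum. The solution continues as long as $|X|_*$ stays bounded below.
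\item[(b)] A regular evolution, restarted at any time, is the solution in \emph{(a)}. The function $\p_t\theta$ is bounded on compact subintervals of the interior of the time interval.
\item[(c)] Let $\omega\in(\omega_\Lambda,0)$. The norm of $e^{t\Lambda}$ on $H^{-1/2}(I)$ is at most $Ce^{\omega t}$. If $\|\kappa_0\|$ is small, the solution is global and $\|\kappa(t)-e^{t\Lambda}\kappa_0\|\le Ce^{\omega t}\|\kappa_0\|^2$.
\item[(d)] If $f\in\wt H^{1/2}(I)$ and $Af\in L^2(I)$, then $\|f\|_{H^{3/4}(\R)}\lesssim\|Af\|+[f]$.
\end{enumerate}
\end{proposition}

In \cite{Zh}, part (a) is Theorems 1.1 and 1.4(2), Corollary 1.3 and Lemma 3.11. Part (b) follows from uniqueness and from Step 3 of the proof of Theorem 1.2, which bounds both terms of $\p_t\kappa$ in $H^{-1/2+\eps}$. Part (c) is Lemma 2.2, Proposition 2.12 and the Duhamel estimate in the proof of Theorem 1.4(1). Part (d) follows from Lemma 2.14(1).

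We need a version of (d) that is uniform on long intervals.

\begin{lemma}\label{lem:reg}
Replace $I$ by any interval of length at least $10$. Let $\chi$ be a fixed smooth function of $d$, equal to $0$ for $d\le1/2$ and to $1$ for $d\ge1$. For $f\in\wt H^{1/2}(I)$,
\[
 \|(\chi f)_s\|+\sup r^{-1/8}|\Delta f|\le C(\|Af\|+[f]),
\]
with $C$ independent of the interval.
\end{lemma}

\subsection{The mobility operator}
Define the symmetric operator $A_\theta:\wt H^{1/2}(I)\to H^{-1/2}(I)$ by
\[
 \dual{A_\theta f}{g}=4\iint g_s(s)\cdot G(\Delta X)f_s(s')\,ds\,ds',\qquad B_\theta=A_\theta-A .
\]
From now on we rescale time by a factor $4$, which does not affect the theorems. Regular evolutions then satisfy
\begin{equation}\label{eq:flow}
 \p_t\tau=-A_\theta q,\qquad \tau\cdot A_\theta q=0,\qquad
 \mc E'=-D,\quad D:=\dual{A_\theta q}{q}.
\end{equation}
Put $\vartheta=\min(|\Delta\theta|,1)$ and $V(s)=\int_I\vartheta^2r^{-2}\,ds'$.

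\begin{lemma}\label{lem:mob}
Consider filaments with angles in $H^1(I)$ and $|X|_*\ge m>0$. With constants depending only on $m$,
\begin{equation}\label{eq:coer}
 \dual{A_\theta f}{f}\simeq[f]^2,\qquad
 |\dual{(A_{\theta_1}-A_{\theta_2})f}{g}|\lesssim\|\tau_1-\tau_2\|_\infty[f][g],
\end{equation}
\begin{equation}\label{eq:B}
 |B_\theta f|\lesssim V^{1/2}(\Gamma f)^{1/2},\qquad
 |\dual{B_\theta f}{g}|\lesssim\int_I\int_\R\varpi\,\frac{|\Delta f||\Delta g|}{r^2}\,ds'ds .
\end{equation}
Here $0\le\varpi(s,s')\le4$, and $\int_{r<h}\varpi^2r^{-2}ds'\lesssim\int_{I\cap\{r<h\}}\vartheta^2r^{-2}ds'$ for every $h\le\infty$. The velocity in \eqref{eq:main} satisfies $\|\p_tX\|\lesssim(1+[\theta]_I)\|q\|$.
\end{lemma}

\subsection{A critical norm adapted to the free ends}
The gradient $L\theta$ of $\frac12[\theta]_I^2$ does not vanish at the ends, so it cannot be used as a test function in \eqref{eq:flow}. We modify its kernel. With $u(s)=\log\frac{1+s}{1-s}$, define
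\[
 \mathsf m(s,s')=\frac1{\pi r^2}\,\frac{9\cosh(\frac32\Delta u)}{(1+2\cosh\Delta u)^2},\qquad
 M\theta=\pv\!\int_I\mathsf m\,\Delta\theta\,ds',\qquad
 W(\theta)=\frac14\iint_{I^2}\mathsf m\,|\Delta\theta|^2 .
\]

\begin{lemma}\label{lem:M}
We have $W(\theta)\simeq[\theta]_I^2$ and $|\mathsf m-(\pi r^2)^{-1}|\lesssim(d+r)^{-2}$. The map $\kappa\mapsto M\theta$ is bounded from $H^1_0(I)$ to $\wt H^{1/2}(I)$, and
\begin{equation}\label{eq:AM}
 AM\theta=-\kappa_s+K\theta,
\end{equation}
where $K1=0$ and the kernel $k$ of $K$ satisfies $|k|\lesssim(d+r)^{-3}$.

If $x,x'\le1$ are the distances from $s,s'$ to the same end, then $|k-k_0|\lesssim(x+x')^{-2}$. Here $k_0(x,x')=O((x+x')^{-3})$ is homogeneous of degree $-3$, and its operator $K_0$ on $(0,\infty)$ satisfies
\begin{equation}\label{eq:K0}
 \|K_0f\|\lesssim\|f''\|,\qquad \dual{K_0f}{f''}\le0
\end{equation}
for every $f\in H^2(0,\infty)$ with bounded support and $f'(0)=0$.
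\end{lemma}

Lemmas~\ref{lem:reg}--\ref{lem:M} are proved in Appendix~\ref{app}. Since $W=\frac12\dual{M\theta}{\theta}$, along a regular evolution $W$ is $C^1$ and
\begin{equation}\label{eq:Wprime}
 W'=-\dual{A_\theta q}{(M\theta)\nu}.
\end{equation}

\section{The critical energy estimate}\label{sec:energy}

This section proves the a priori estimate on which the existence theory rests. We measure the size of the internal force by
\[
 \mc F=\mc E^3+\inf\big\{\|q^{(1)}\|^2+\|q^{(2)}\|_\infty^{3/2}:\ q=q^{(1)}+q^{(2)}\big\}.
\]

\begin{proposition}[Almost monotonicity]\label{prop:key}
Let $X_0$ be embedded with $\theta_0\in H^{1/2}(I)$. There are a closed ball $\mc O\subset H^{1/2}(I)$ about $\theta_0$, on which $|X|_*$ is bounded below, and constants $C_0,C$ with the following property. At each time at which a regular evolution lies in $\mc O$,
\begin{enumerate}
\item[(i)] $\mc N:=C_0-W'\ge1$;
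\item[(ii)] $\mc F\le C\mc N\log R+C(1+D)/R$ for every $R\ge2$;
\item[(iii)] $W'\le-1$ or $\|q\|\le C$.
\end{enumerate}
\end{proposition}

A compressed, wrinkled filament can be close to equilibrium, so $-W'$ does not control $\|\kappa_s\|^2$ directly. Instead we show that $(M\theta)\nu$ is, up to a tangential field and a controlled error, a regularized square root of $q$.

\subsection{A square root of the force}
For $0<\ell\le1/5$, dilate $I$ to $I/\ell$ and replace $\theta,q$ by $\theta(\ell s)$, $\ell^2q(\ell s)$. We keep the same letters and transport all operators by the dilation. The right side of \eqref{eq:Wprime} is multiplied by $\ell^3$. Let $z\in\wt H^{1/2}(I;\R^2)$ solve
\begin{equation}\label{eq:z}
 Az+Nz=q,\qquad N=(1+|z|^2)^{1/2}.
\end{equation}
It is the unique minimizer of the strictly convex functional $\frac12[z]^2+\int_I(\frac13N^3-q\cdot z)$. Then $Az\in L^2$, so $z$ is bounded, and both $Nz$ and $Az$ belong to $\wt H^{1/2}$. Set
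\[
 \mc D_\ell=\dual{Az}{q}=\|Az\|^2+\dual{Az}{Nz}.
\]
If $g$ is one of $N$, $N^{1/2}$, $N-1$, $(N-1)^{1/2}$, and $g'=g(s')$, then
\begin{equation}\label{eq:mono}
 \Delta z\cdot\Delta(gz)\ge\tfrac12(g+g')|\Delta z|^2,\qquad
 |\Delta(gz)|\le3(g+g')|\Delta z| .
\end{equation}
Indeed, the difference of the two sides of the first inequality is $\frac12\Delta g\,\Delta|z|^2\ge0$, and the second is the mean value theorem. In particular,
\begin{equation}\label{eq:Dl}
 [z]^2\le\mc D_\ell\le[q]^2,\qquad [N^{1/2}z]^2\lesssim\mc D_\ell .
\end{equation}

In Lemmas~\ref{lem:weighted}--\ref{lem:pair} we consider a sequence of time slices of regular evolutions and of scales such that
\[
 \theta\to\theta_0\ \text{ in $H^{1/2}$ before dilation},\qquad \ell\to0,\qquad \mc D_\ell\le1 .
\]
We omit the index and discard finitely many terms when convenient. Constants depend only on $\theta_0$, and $o(1)$ refers to this sequence. In the dilated variables,
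\begin{equation}\label{eq:small}
 [\theta]_I\lesssim1,\qquad \int_I\Gamma^R=o(1)\ \text{ for each fixed }R,\qquad
 \Gamma^R:=\int_{I\cap\{r<R\}}\frac{|\Delta\theta|^2}{r^2}\,ds' .
\end{equation}
By Lemma~\ref{lem:reg},
\begin{equation}\label{eq:zreg}
 \|Az\|+[z]+\|z_s\|_{L^2(d>1)}\lesssim1,\qquad |\Delta z|\lesssim r^{1/8}.
\end{equation}
Hence $N\lesssim(1+d)^{1/8}$, and $N(s')\simeq N(s)$ for $r\le N(s)$. Write
\[
 z=\alpha\tau+\beta\nu,\qquad a=\nu\cdot Az .
\]
The normal component of \eqref{eq:z} and the Frenet formulas give
\begin{equation}\label{eq:ode}
 \kappa_s=-N\beta-a,\qquad \beta_s=-\alpha\kappa+\nu\cdot z_s,\qquad \alpha_s=\beta\kappa+\tau\cdot z_s .
\end{equation}

\subsection{Stretched and compressed regions}

\begin{lemma}\label{lem:weighted}
We have
\[
 \|N^{-1/2}\beta\|+\|N^{-3/2}\kappa_s\|\lesssim1,\qquad
 \|N^{-1/2}\kappa\|+\|N^{-1/2}L\theta\|=o(1).
\]
Moreover $|\kappa|\le o(1)N$ and $|\beta|\le o(1)N+C$, uniformly on $I$.
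\end{lemma}
\begin{proof}
Multiply the first equation in \eqref{eq:ode} by $\beta N^{-2}$ and by a cutoff that vanishes for $d\le1$ and equals $1$ for $d\ge2$. Integrate by parts and use $|(\beta N^{-2})_s|\le|\kappa|/N+3|z_s|/N^2$. Since $N$ is bounded on $\{d\le2\}$, this gives
\begin{equation}\label{eq:w1}
 \|N^{-1/2}\beta\|+\|N^{-3/2}\kappa_s\|\lesssim1+\|N^{-1/2}\kappa\| .
\end{equation}
Let $\mc M$ be the maximal function over radii at most $1$. For $0<h\le1\le R$,
\[
 |\kappa|+|L\theta|\lesssim h\,\mc M\kappa_s+h^{-1/2}(\Gamma^R)^{1/2}+R^{-1/2}(\Gamma_I\theta)^{1/2}.
\]
To see this, use $\Delta\theta=\kappa(s)(s-s')+O(r^2\mc M\kappa_s)$ for $r<h$, and Cauchy--Schwarz. If $d<h$, the linear term contributes $O(|\kappa|\log(h/d))$ to $L\theta$. This is admissible because $\kappa$ vanishes at the ends, so that $|\kappa|\lesssim d\,\mc M\kappa_s$.

Take $h=\gamma/N(s)$. As $N$ is comparable to a constant on unit intervals, the maximal theorem and \eqref{eq:small} give
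\[
 \|N^{-1/2}\kappa\|+\|N^{-1/2}L\theta\|\lesssim\gamma\|N^{-3/2}\kappa_s\|+\gamma^{-1/2}o(1)+R^{-1/2}.
\]
Together with \eqref{eq:w1}, and since $\gamma$ and $1/R$ are arbitrarily small, this proves the integral bounds.

On a unit interval $J$ we have $\sup_J\kappa^2\le\|\kappa\|_{L^2(J)}^2+2\|\kappa\|_{L^2(J)}\|\kappa_s\|_{L^2(J)}\le o(1)N^2$. Integrating $N\beta=-\kappa_s-a$ over an interval of length $1/N(s)$ containing $s$ gives a point of it where $|\beta|\le o(1)N+C$. On that interval $|\Delta\beta|\le|\Delta z|+N|\Delta\theta|\le C+o(1)N$.
\end{proof}

Fix a constant $N_0$ so large that $d>3$ and $|\alpha|\ge N/2$ on $\{N>N_0\}$. Each component of this set is either \emph{stretched} ($\alpha>0$) or \emph{compressed} ($\alpha<0$). Let
\[
 \phi=\min\{\alpha_+,\,2(\alpha-N_0)_+\}.
\]

\begin{lemma}\label{lem:stretch}
We have $\int_{\{\alpha>N_0\}}N^2(\kappa^2+\beta^2)+\|\phi L\theta\|^2\lesssim1$, and
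\[
 \dual{\phi L\theta}{a}\ge-\tfrac14\|a\|^2-o(1).
\]
\end{lemma}
\begin{proof}
Let $S^2=\int\phi(\alpha\kappa^2+N\beta^2)$. Then $\|\phi\kappa\|,\|\phi\beta\|\le S$. On $\{\alpha>N_0\}$, either $\phi\ge N/2$ or $N\le4N_0$. So Lemma~\ref{lem:weighted} gives $\int_{\{\alpha>N_0\}}N^2(\kappa^2+\beta^2)\lesssim S^2+1$. By \eqref{eq:ode} and an integration by parts,
\[
 \int\phi\kappa\,\nu\cdot z_s=S^2+\int\phi\beta a-\int\phi_s\kappa\beta .
\]
Here $|\phi_s|\le2(|\beta\kappa|+|z_s|)\mathbf 1_{\{\alpha>N_0\}}$ and $|\kappa|\le o(1)N$. The last integral is therefore $o(1)(S^2+1)$. The other two integrals are $O(S)$. It follows that $S\lesssim1$, that $b:=\phi\nu$ satisfies $\|b_s\|\lesssim1$, and that
\begin{equation}\label{eq:st}
 \int\kappa\,b\cdot z_s\ge S^2-S\|a\|-o(1)\ge-\tfrac14\|a\|^2-o(1).
\end{equation}

We claim that $\mc H(b\kappa)-bL\theta=o(1)$ in $L^2(\R)$. Extend $\theta$ to $\R$ with comparable seminorm, and recall that $b$ has compact support in $I$. Integration by parts gives
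\[
 \mc H(b\,\theta_s)-bL\theta=\frac1\pi\int_I\Delta\theta\Big(\frac{b_s(s')}{s-s'}-\frac{\Delta b}{r^2}\Big)ds' .
\]
By the Cauchy--Schwarz and Hardy inequalities, the $L^2(\R)$ norm is at most $C\|b_s\|[\theta]_I$. Keeping $b$ fixed, split $\theta$ before dilation into a fixed smooth function and a function of arbitrarily small seminorm. For the smooth part, each term on the left has norm $O(\ell^{1/2}\|b\|_\infty)=O(\ell^{3/8})$. This proves the claim, and with it $\|\phi L\theta\|\lesssim1$.

Let $\chi$ be as in Lemma~\ref{lem:reg}. On the support of $b$ we have $|A((1-\chi)z)|\lesssim d^{-2}\lesssim N^{-1/2}d^{-1}$. By Lemma~\ref{lem:weighted} and the unitarity of $\mc H$,
\[
 \dual{\phi L\theta}{a}=\dual{\mc H(b\kappa)}{\mc H(\chi z)_s}_{L^2(\R)}+o(1)=\int\kappa\,b\cdot z_s+o(1).
\]
Now apply \eqref{eq:st}.
\end{proof}

In a compressed region, \eqref{eq:ode} is a pendulum equation of frequency about $N$. Its energy varies slowly, and this limits the amplitude of the oscillations.

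\begin{lemma}\label{lem:amp}
We have $|\kappa|+|\beta|\lesssim N^{1/4}$ and $\sup_IV=o(1)$. Moreover
\[
 z\cdot L\nu=-\alpha L\theta+o(1)\quad\text{in }L^2 .
\]
\end{lemma}
\begin{proof}
The first bound needs proof only where $N(s)$ is large. Then $J=\{r\le N(s)^{1/2}\}$ lies in one component of $\{N>N_0\}$. If it is stretched, Lemma~\ref{lem:stretch} and \eqref{eq:ode} bound $\kappa$ and $\beta$ in $H^1(J)$. If it is compressed, put
\[
 \mathsf e=\kappa^2+2N(|z|+\alpha)=\kappa^2+\frac{2N\beta^2}{|z|+|\alpha|}\simeq\kappa^2+\beta^2 .
\]
By \eqref{eq:ode},
\[
 \mathsf e_s=-2\kappa a+2N_s(|z|+\alpha)+2N\Big(\frac z{|z|}+\tau\Big)\cdot z_s .
\]
Both $|z|+\alpha$ and $N|z/|z|+\tau|$ are $O(|\beta|)$. Hence $|\p_s\mathsf e^{1/2}|\lesssim|a|+|z_s|$, and by Lemma~\ref{lem:weighted},
\[
 \mathsf e(s)\lesssim|J|+|J|^{-1}\int_J\mathsf e\lesssim N(s)^{1/2}.
\]

Next, with $N=N(s)$, we claim that
\begin{equation}\label{eq:mod}
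 \vartheta\lesssim\min\big\{N^{1/4}r,\ N^{-3/4}(1+r)^{1/8}\big\}.
\end{equation}
The first bound follows from that on $\kappa$. For the second we may assume that $N^{-3/4}(1+r)^{1/8}$ is small. By \eqref{eq:zreg}, $[s,s']$ then lies in one component, and $|z|\simeq N$ on it. There $\tau$ is, up to a fixed sign, the direction of $z-\beta\nu$. So $\tau$ varies on $[s,s']$ by $O((r^{1/8}+N^{1/4})/N)$. As this is small and $\theta$ is continuous, the same holds for $\theta$.

Integrating \eqref{eq:mod} gives $V\lesssim N^{-1/2}$. Where $N$ is at most a fixed constant, $V=o(1)$, because $|\kappa|\le o(1)N$ and the part $r>R$ of $V$ is at most $2/R$. Thus $\sup V=o(1)$.

Finally, $z\cdot\Delta\nu=\beta(1-\cos\Delta\theta)-\alpha\sin\Delta\theta$. Therefore $|z\cdot\Delta\nu+\alpha\Delta\theta|\lesssim|\Delta\theta|\,j$, where
\[
 j=N^{1/4}\vartheta+N\vartheta^2\lesssim\min\big\{N^{1/2}r,\ N^{-1/2}(1+r)^{1/4}\big\}.
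\]
We have $\int j^2r^{-2}ds'\lesssim1$ and $\int_{r>R}j^2r^{-2}ds'\lesssim R^{-1/2}$ for $R\ge1$. By Cauchy--Schwarz,
$|z\cdot L\nu+\alpha L\theta|^2\lesssim\Gamma^R+R^{-1/2}\Gamma_I\theta$,
and \eqref{eq:small} completes the proof.
\end{proof}

\subsection{The free ends}

\begin{lemma}\label{lem:ends}
We have $\|N(M-L)\theta\|+\|d^{1/2}K\theta\|=o(1)$, $\|K\theta\|\lesssim1$ and $\dual{K\theta}{a}\ge-o(1)$.
\end{lemma}
\begin{proof}
Let $\Omega=\int_I|\Delta\theta|(d+r)^{-2}ds'$. By Lemma~\ref{lem:M}, $|(M-L)\theta|+d|K\theta|\lesssim\Omega$. For fixed $R$ we have $|\Delta\theta|\le o(1)r$ when $d+r\le R$. Hence
\[
 \Omega\lesssim o(1)\log_+(R/d)+(R+d)^{-1/2}(\Gamma_I\theta)^{1/2}.
\]
Since $N\lesssim(1+d)^{1/8}$, it follows that $\|N\Omega\|=o(1)$. In particular $\|dK\theta\|=o(1)$.

Let $x$ be the distance to one end. Let $f$ be $\theta-\theta|_{x=0}$ multiplied by a cutoff that equals $1$ on $[0,2]$ and vanishes for $x\ge3$. By Lemma~\ref{lem:weighted}, $\|f\|_{C^1}=o(1)$ and $\|f''\|\lesssim1$. After dilation, $|k-k_0|\lesssim\ell(x+x')^{-2}$. So on $0<x<1$,
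\[
 |K\theta-K_0f|\lesssim\Omega+o(1)+\ell(1+|\log x|),\qquad a=-f''+O(1).
\]
By \eqref{eq:K0}, $\|K\theta\|\lesssim1$. Interpolating with $\|dK\theta\|=o(1)$, we see that $\|d^{1/2}K\theta\|$ and $\int_0^1|K\theta|\,dx$ are $o(1)$. Also $K_0f=o(1)$ uniformly on $[1,3]$. Therefore
\[
 \int_0^1a\,K\theta\,dx=-\dual{K_0f}{f''}+o(1)\ge-o(1).
\]
The region $d>1$ contributes $o(1)$.
\end{proof}

\subsection{The differential inequality}

\begin{lemma}\label{lem:y}
The function $y=M\theta-\beta\in\wt H^{1/2}$ satisfies
\begin{equation}\label{eq:y}
 (A+N)y=K\theta+2\phi L\theta+o(1)\quad\text{in }L^2,
\end{equation}
and
\[
 [y]+\|N^{1/2}y\|+\|y\|_\infty=o(1),\qquad \|Ny\|+\|N^{1/2}y\|_\infty\lesssim1 .
\]
\end{lemma}
\begin{proof}
We have $|\Gamma_I(\nu,z)|\lesssim V^{1/2}(\Gamma z)^{1/2}$, which is $o(1)$ in $L^2$. So \eqref{eq:product}, \eqref{eq:ode} and Lemma~\ref{lem:amp} give $(A+N)\beta=-\kappa_s-\alpha L\theta+o(1)$. By \eqref{eq:AM} and Lemma~\ref{lem:ends},
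\[
 (A+N)y=K\theta+(N+\alpha)L\theta+o(1).
\]
Now $N-|\alpha|\le(1+\beta^2)/N\lesssim N^{-1/2}$, and $\phi=\alpha_+$ unless $N\le4N_0$. Hence $|N+\alpha-2\phi|\lesssim N^{-1/2}$, and \eqref{eq:y} follows from Lemma~\ref{lem:weighted}.

H\"older's inequality and Lemmas~\ref{lem:weighted} and~\ref{lem:stretch} give $\|N^{-1/2}\phi L\theta\|=o(1)$. Test \eqref{eq:y} with $y$, and use Lemma~\ref{lem:ends} and \eqref{eq:basic}. This yields $[y]+\|N^{1/2}y\|=o(1)$.

Since $\Delta(Ny)=N(s')\Delta y+y(s)\Delta N$, we have $\dual{Ay}{Ny}\ge-\|y\|_\infty[y][z]$. Taking the squared norm of \eqref{eq:y} thus gives $\|Ay\|^2+\|Ny\|^2\lesssim1+\|y\|_\infty$. By Lemma~\ref{lem:reg}, $\|y\|_\infty\lesssim1+\|Ay\|$. Hence $\|Ay\|+\|Ny\|\lesssim1$. Now $y$ is uniformly H\"older continuous and small in $L^2$, so $\|y\|_\infty=o(1)$. On unit intervals in $\{d\ge1\}$ we have
$Ny^2\lesssim\|N^{1/2}y\|^2+\|Ny\|\|(\chi y)_s\|\lesssim1$, and on $\{d\le1\}$ the function $N$ is bounded.
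\end{proof}

\begin{lemma}\label{lem:pair}
There are $\eta\in(0,1]$ and $c>0$, depending only on $\theta_0$, such that if $\mc D_\ell\le\eta$ along the sequence, then
\[
 \dual{A_\theta q}{(M\theta)\nu}\ge c\,\mc D_\ell-o(1).
\]
\end{lemma}
\begin{proof}
By the constraint in \eqref{eq:flow}, we may replace $(M\theta)\nu$ by $(M\theta)\nu+\alpha\tau=z+y\nu$. Inserting $q=Az+Nz$ and using the symmetry of $A_\theta$, we write the pairing as
\begin{equation}\label{eq:three}
 \dual{Az}{A_\theta(z+y\nu)}+\dual{A_\theta(Nz)}{y\nu}+\dual{A_\theta z}{Nz}.
\end{equation}

\emph{First term.} We have $[y\nu]\lesssim[y]+\|y\|\sup V^{1/2}\lesssim1$. So \eqref{eq:B} gives $\|B_\theta(z+y\nu)\|=o(1)$. Next, $|L\nu|\le|L\theta|+CV^{1/2}(\Gamma_I\theta)^{1/2}$, so that
\[
 \|yL\nu\|\le\|N^{1/2}y\|_\infty\|N^{-1/2}L\theta\|+o(1)=o(1).
\]
Also $\|\Gamma_I(\nu,y)\|=o(1)$. By \eqref{eq:product}, the first term equals $\|Az\|^2+\dual{Ay}{a}+o(1)$.

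\emph{Second term.} We have $\Gamma(Nz)\lesssim N^2\Gamma z+\int|\Delta z|^4r^{-2}ds'$. By \eqref{eq:B} and \eqref{eq:basic}, $\|N^{-1}B_\theta(Nz)\|=o(1)$, and we pair this with $\|Ny\|\lesssim1$. The map $z\mapsto Nz$ has bounded second derivatives, so Taylor's formula gives
\[
 \nu\cdot A(Nz)=Na+\beta\,\frac{z\cdot Az}{N}+O(\Gamma z).
\]
Tested against $y$, the last two terms are $O(\|N^{1/4}y\|+\|y\|_\infty)=o(1)$. The second term in \eqref{eq:three} thus equals $\dual{Ny}{a}+o(1)$.

\emph{Third term.} The forms $A$ and $A_\theta$ are dilation invariant, so here we regard $z$ as a function on $(-1,1)$. Let $Z=(N-1)^{1/2}z$. By \eqref{eq:mono},
\[
 \dual{Az}{(N-1)z}\simeq[Z]^2,\qquad |\Delta z||\Delta((N-1)z)|\lesssim|\Delta Z|^2 .
\]
Split the integral in \eqref{eq:B} at $r=r_0$. By Cauchy--Schwarz and \eqref{eq:basic},
\[
 |\dual{B_\theta z}{(N-1)z}|\lesssim\Big(\iint_{r<r_0}\frac{|\Delta\theta|^2}{r^2}\Big)^{1/2}[Z]^2+r_0^{-1}\|Z\|^2 .
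\]
Choose $r_0$, depending on $\theta_0$, so that the first part is at most $\frac12\dual{Az}{(N-1)z}$. Since $\|Z\|^2\le\|z\|_{L^4}^4\lesssim[z]^4\le\eta[z]^2$, coercivity gives
\[
 \dual{A_\theta z}{Nz}\ge(c_0-Cr_0^{-1}\eta)[z]^2+\tfrac12\dual{Az}{(N-1)z}\ge c\dual{Az}{Nz}
\]
for small $\eta$.

Finally, \eqref{eq:y} and Lemmas~\ref{lem:stretch} and~\ref{lem:ends} give $\dual{(A+N)y}{a}\ge-\frac12\|Az\|^2-o(1)$. Hence \eqref{eq:three} is at least $\frac12\|Az\|^2+c\dual{Az}{Nz}-o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Lemmas~\ref{lem:weighted} and~\ref{lem:pair} hold along every sequence. So there are a ball $\mc O$ as in Lemma~\ref{lem:chord} and $\ell_0>0$ such that, whenever $\theta\in\mc O$, $\ell\le\ell_0$ and $\mc D_\ell\le\eta$,
\[
 \|N^{-1/2}\kappa\|\le1\ \text{ in the dilated variables},\qquad
 -\ell^3W'\ge c\,\mc D_\ell-c\eta/2 .
\]
We may assume $c\eta\ell_0^{-3}\ge2$.

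Before dilation, $\zeta=\ell^{-1}z(\cdot/\ell)$ solves the strongly monotone equation $A\zeta+(\ell^{-2}+|\zeta|^2)^{1/2}\zeta=q$. So $\mc D_\ell$ is continuous in $\ell$. By \eqref{eq:Dl} and \eqref{eq:coer}, $\mc D_\ell\lesssim\ell^4D$.

If $\mc D_{\ell_0}\le\eta$, take $\ell=\ell_0$. Otherwise take $\ell<\ell_0$ with $\mc D_\ell=\eta$. With $C_0=1+c\eta\ell_0^{-3}$, in both cases
\[
 \mc N\ge1+\tfrac12c\eta\,\ell^{-3},\qquad \ell^{-4}\lesssim1+D .
\]
This proves (i).

A function $U\in\wt H^{1/2}(I/\ell)$ has mean $O([U]\sqrt{\log(1/\ell)})$ on unit intervals, by Cauchy--Schwarz over dyadic scales. Taking $U=N^{1/2}|z|$ and using \eqref{eq:Dl}, we get $\|N\|_\infty^3\lesssim\log(1/\ell)$. Undoing the dilation gives $\mc E\le\ell^{-1}\|N\|_\infty$. With the splitting \eqref{eq:z} of $q$,
\[
 \mc F\lesssim\ell^{-3}\|N\|_\infty^3\lesssim\ell^{-3}\log(1/\ell)\le\ell^{-3}\log R+\ell^{-4}/R .
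\]
This proves (ii). If $\ell<\ell_0$ then $W'\le-1$. If $\ell=\ell_0$ then $\mc F$, and hence $\|q\|$, is bounded. This proves (iii).
\end{proof}

\section{Local well-posedness}\label{sec:local}

We return to the original variables. Solutions are compared in the metric defined by $A_\theta^{-1}$, in which the constraint removes the leading contribution of the tension.

\subsection{A stability estimate}

\begin{lemma}\label{lem:stab}
Let $(\theta_2,q_2)$ be regular on an open time interval. Let $\theta_1\in C_tH^2$ and $q_1\in C_t\wt H^{1/2}$ satisfy \eqref{eq:q} and $\kappa_1|_{\p I}=0$. Suppose that $\p_t\tau_1\in C_tH^{-1/2}$ is locally bounded in $L^\infty$, and that both arc-chord constants are at least $m>0$. Put
\[
 \varrho=\p_t\tau_1+A_{\theta_1}q_1,\qquad \xi=\tau_1-\tau_2,\qquad
 \Phi=\dual{\xi}{A_{\theta_1}^{-1}\xi}\simeq\|\xi\|_{H^{-1/2}}^2 .
\]
Then, for almost every $t$ and with $C=C(m)$,
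\begin{equation}\label{eq:stab}
 \Phi'+\|\xi\|_{H^1}^2\le C\big(1+\|\p_t\tau_1\|_\infty+\mc F_1+\mc F_2+D_2^{3/4}\big)\Phi+C\|\varrho\|_{H^{-1/2}}\Phi^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\psi=A_{\theta_1}^{-1}\xi$. By \eqref{eq:coer}, $A_{\theta_1}$ is locally Lipschitz in time, and
\[
 \tfrac12\Phi'\le-\dual{q_1-q_2}{\xi}-\dual{(A_{\theta_1}-A_{\theta_2})q_2}{\psi}+\dual{\varrho}{\psi}+C\|\p_t\tau_1\|_\infty\Phi .
\]
Since $\tau_1\cdot\xi=-\tau_2\cdot\xi=\frac12|\xi|^2$ and $\xi_s$ vanishes at the ends,
\[
 \dual{q_1-q_2}{\xi}=\|\xi_s\|^2+\frac12\int(\lambda_1+\lambda_2)|\xi|^2 .
\]
For either index, $|\lambda|\le|q^{(1)}|+|q^{(2)}|+\kappa^2$. So \eqref{eq:interp} gives
\[
 \int|\lambda||\xi|^2\lesssim\|q^{(1)}\|\Phi^{1/2}\|\xi\|_{H^1}+\|q^{(2)}\|_\infty\Phi^{2/3}\|\xi\|_{H^1}^{2/3}+\mc E\,\Phi^{1/3}\|\xi\|_{H^1}^{4/3}.
\]
By \eqref{eq:coer} and \eqref{eq:interp}, the term containing $A_{\theta_1}-A_{\theta_2}$ is $O(D_2^{1/2}\Phi^{2/3}\|\xi\|_{H^1}^{2/3})$. Young's inequality gives \eqref{eq:stab}.
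\end{proof}

\subsection{Bounds near the initial time}
Fix $\theta_0$ and $\mc O$ as in Proposition~\ref{prop:key}.

\begin{lemma}\label{lem:short}
There are a constant $C$ and a nondecreasing function $\mathfrak m$ with $\mathfrak m(0+)=0$ such that every solution on $[0,T]$, $T\le1$, with values in $\mc O$ satisfies
\begin{equation}\label{eq:short}
 \mc E(t)\le Ct^{-1/2},\qquad \int_0^tD^{1/2}\le Ct^{1/4},\qquad
 \|\p_t\theta\|_{H^{-1}}+\|\p_tX\|\le CD^{1/2},
\end{equation}
and
\[
 \|\theta(t)-\theta_0\|_{H^{1/2}}\le\mathfrak m\big(t+\|\theta(0)-\theta_0\|_{H^{1/2}}\big).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:interp} and \eqref{eq:coer}, $\mc E^3\lesssim[\theta]_I^4\|\kappa_s\|^2\lesssim\|q\|^2\lesssim D=-\mc E'$. This gives the first bound. The second follows by summing $\int_t^{2t}D^{1/2}\le(t\mc E(t))^{1/2}$ over dyadic intervals. The third follows from Lemma~\ref{lem:mob} and from $[f\nu]\lesssim[f]+\|f\|_\infty[\theta]_I$ for $f\in H^1_0$.

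Now suppose that $t_n\to0$ and $\theta_n(0)\to\theta_0$. By \eqref{eq:short}, $\theta_n(t_n)\to\theta_0$ in $H^{-1}$, hence weakly in $H^{1/2}$ and strongly in $L^2$. Proposition~\ref{prop:key}(i) gives $\limsup W(\theta_n(t_n))\le W(\theta_0)$. Since $W+\|\cdot\|^2$ is the square of an equivalent Hilbert norm, the convergence is strong. This gives $\mathfrak m$.
\end{proof}

By continuity, if $T$ and $\rho$ are small, every solution with $\|\theta(0)-\theta_0\|_{H^{1/2}}<\rho$ stays in $\mc O$ for as long as it exists in $[0,T]$.

\begin{lemma}\label{lem:log}
For each $\gamma>0$ there are $T,\rho,C>0$ such that every solution on $[0,T]$ with $\|\theta(0)-\theta_0\|_{H^{1/2}}<\rho$ satisfies
\[
 \int_t^T\big(\mc F+D^{3/4}+\|\p_t\tau\|_\infty\big)\le\gamma\log(1/t)+C,\qquad 0<t<T .
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:short}, the number $\eps=\int_0^T\mc N=C_0T+W(0)-W(T)$ is as small as we wish when $T,\rho$ are small. Proposition~\ref{prop:key}(ii) with $R=2/t$, together with $\int_t^TD\le Ct^{-1/2}$, gives
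\begin{equation}\label{eq:l1}
 \int_t^T\mc F\le C\eps\log(2/t)+C .
\end{equation}
For any $\gamma_1>0$ we have $D^{3/4}\le\gamma_1D/(1+\mc E)+C_{\gamma_1}(1+\mc E)^3$. Since $D=-\mc E'$,
\begin{equation}\label{eq:l2}
 \int_t^TD^{3/4}\le\gamma_1\log(1+Ct^{-1/2})+C_{\gamma_1}\int_t^T(1+\mc F).
\end{equation}

Choose $t'\in(t/2,t)$ with $D(t')\le Ct^{-3/2}$, and let $t<T'<T$. Apply Lemma~\ref{lem:stab} to the solution and its time translate by $h$; this is allowed by Proposition~\ref{prop:Z}(b). As $h\to0$, $\Phi/h^2\to D$ uniformly on $[t',T']$. Divide \eqref{eq:stab} by $h^2+\Phi$, integrate, and use Fatou's lemma. With $Y=\|\p_t\tau\|_{H^1}^2/(1+D)$,
\[
 \int_{t'}^{T'}Y\le\log(1+D(t'))+C\int_{t'}^{T'}\big(1+\|\p_t\tau\|_\infty+\mc F+D^{3/4}\big).
\]
By \eqref{eq:interp}, $\|\p_t\tau\|_\infty\le\gamma_2Y+C_{\gamma_2}(1+D)^{3/4}$. For small $\gamma_2$ we absorb the integral of $\|\p_t\tau\|_\infty$ and let $T'\uparrow T$, obtaining
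\begin{equation}\label{eq:l3}
 \int_t^T\|\p_t\tau\|_\infty\le2\gamma_2\log(1+Ct^{-3/2})+C_{\gamma_2}\int_{t/2}^T(1+\mc F+D^{3/4}).
\end{equation}
In \eqref{eq:l1}--\eqref{eq:l3}, choose first $\gamma_2$, then $\gamma_1$, and finally $T$ and $\rho$.
\end{proof}

\subsection{Construction of the solution map}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
\emph{1. Uniqueness and estimates.}
Take two solutions as in Lemma~\ref{lem:log}, and let $\xi=\tau_1-\tau_2$ and $0<t_0\le T$. By \eqref{eq:short},
$\|\xi(t)\|_{H^{-1/2}}\le\|\xi(0)\|_{H^{-1/2}}+Ct_0^{1/4}$ for $t\le t_0$.
Lemmas~\ref{lem:stab} and~\ref{lem:log} and Gronwall's inequality give
\[
 \sup_{t\le T}\|\xi(t)\|_{H^{-1/2}}\le Ct_0^{-C_1\gamma}\big(\|\xi(0)\|_{H^{-1/2}}+t_0^{1/4}\big),
\]
with $C_1$ independent of $\gamma$. Fix $\gamma$ so that $4C_1\gamma=1-p$. Take $t_0=\min\{T,\|\xi(0)\|_{H^{-1/2}}^4\}$, or let $t_0\to0$ if $\xi(0)=0$. This proves \eqref{eq:holder}. The tangent determines $\theta$ by continuity in time, and it determines $q$ and $\p_tX$ by \eqref{eq:flow} and \eqref{eq:main}. So the solution is unique. Moreover $t\,\mc E(t)^3\le2\int_{t/2}^t\mc F$, and \eqref{eq:l1} gives \eqref{eq:rate}.

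\emph{2. Existence.}
For data in $H^1$ within distance $\rho$ of $\theta_0$, the solution of Proposition~\ref{prop:Z}(a) stays in $\mc O$ and therefore exists on $[0,T]$. Let $\theta_*$ be any datum in the open ball, and take $H^1$ data $\theta_n(0)\to\theta_*$.

By \eqref{eq:short} and the Arzel\`a--Ascoli theorem, a subsequence converges in $C([t_0,T];H^{3/4})$ for every $t_0>0$, and the centroids converge uniformly on $[0,T]$. Proposition~\ref{prop:Z}(a) with $\delta=1/4$ shows that $(\kappa_n,q_n)$ converges in $\wt H^{3/2}\times\wt H^{1/2}$, locally uniformly on $(0,T]$. So the limit $\theta$ is regular there.

The last paragraph of the proof of Lemma~\ref{lem:short}, with $\theta_*$ in place of $\theta_0$, gives
$\|\theta_n(t)-\theta_*\|_{H^{1/2}}\le\mathfrak m_*(t+\|\theta_n(0)-\theta_*\|_{H^{1/2}})$
with $\mathfrak m_*(0+)=0$. Hence $\theta$ is continuous at $t=0$, and the convergence holds in $C([0,T];H^{1/2})$.

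\emph{3. Continuous dependence.}
The compactness argument in Step 2 applies to any sequence of solutions whose data converge in the ball. By uniqueness, the whole sequence converges.
\end{proof}

\section{Global solutions for small data}\label{sec:global}

Near the straight filament, $W$ decreases until the solution enters the subcritical small-data regime.

\begin{proof}[Proof of Theorem~\ref{thm:global}]
After a rotation, $\theta(0)$ has mean zero. For small $\eps_0$, Theorem~\ref{thm:local} and Proposition~\ref{prop:key} apply with center $0$ on a fixed interval $[0,T]$. We may assume $0<W(0)<T$.

By Proposition~\ref{prop:key}(iii), the set of times in $(0,T]$ at which $\|q\|\le C$ is nonempty, and $W$ decreases up to its infimum. Choose $t_1$ in this set so close to the infimum that $W\le2W(0)$ on $[0,t_1]$. Since $|\kappa_s|\le|q|$, \eqref{eq:interp} gives
\[
 \|\kappa(t_1)\|^2\lesssim\|\kappa_0\|_{H^{-1/2}}^{4/3}.
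\]
By Proposition~\ref{prop:Z}(c), the solution is global, and
\[
 \|\kappa(t_1+t)\|_{H^{-1/2}}\lesssim e^{\omega t}\big(\|\kappa(t_1)\|_{H^{-1/2}}+\|\kappa(t_1)\|^2\big)\lesssim e^{\omega t}\|\kappa_0\|_{H^{-1/2}}.
\]
As $t_1\le1$, the theorem follows.
\end{proof}

\section{Sharpness}\label{sec:sharp}

We apply Lemma~\ref{lem:stab} to explicit approximate solutions. For an exact solution with finite initial energy $\mc E_0$ and arc-chord constant bounded below, split $q$ at frequency $R=2+\mc E_0$. This gives $\mc F\lesssim\mc E_0^3+D/R+(D\log R)^{3/4}$. Since $\int D\le\mc E_0$,
\begin{equation}\label{eq:crude}
 \int_0^t(\mc F+D^{3/4})\lesssim1+t\mc E_0^3+(t\mc E_0^3)^{1/4}\log^{3/4}(2+\mc E_0).
\end{equation}

\subsection{Transfer of length between wave packets}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1)]
\emph{1. The envelope equations.}
Let $b\in C_c^\infty(I)$ with $\|b\|=\eps$ small, and let $0\le\delta\le1$. For $k=1,2$ consider
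\begin{equation}\label{eq:env}
 \p_tb_k=k(P-k^2)b_k,\qquad AP=\frac12\sum_kk(k^2-P)b_k^2,\qquad (b_1,b_2)|_{t=0}=(\delta b,b),
\end{equation}
with $P\in\wt H^{1/2}(I)$. Given bounded $b_k$, the Lax--Milgram theorem determines $P$. Testing with $P_-$ and $(P-4)_+$ gives $0\le P\le4$.

With $Q=\int_0^tP$ we have $b_k=b_k(0)e^{k(Q-k^2t)}$. By Proposition~\ref{prop:Z}(d), the equation $\p_tQ=P$ is a locally Lipschitz ODE in $C(\overline I)$ with bounded right side. So it has a global solution. Interior elliptic regularity for $A$, applied repeatedly, shows that $P$ and $b_k$ are smooth in $s\in I$, with locally uniform bounds.

Fix $t_*>0$, and use the two values $\delta=0$ and $\delta=e^{-3t_*}$. Put $m=\sum\|b_k\|^2$. Then $[P]^2\le16m$. If $\chi\in C_c^\infty(I)$ equals $1$ on the support of $b$, then $m'=-4\dual{AP}{\chi}$, so $|(m^{1/2})'|\le8[\chi]$. A point has zero $H^{1/2}$ capacity. We may therefore choose $b$, with $\|b\|=\eps$, of such small support that $8t_*[\chi]\le\eps/2$. For both values of $\delta$ we then have $m(t_*)\ge\eps^2/4$. Also
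\[
 b_1^2=\delta^2e^{14t-2Q}b_2^2\ge\delta^2e^{6t}b_2^2 .
\]
Consequently,
\begin{equation}\label{eq:transfer}
 \|b_2(t_*)\|\ge\eps/2,\ \ b_1\equiv0\quad\text{if }\delta=0;\qquad
 \|b_1(t_*)\|\ge\eps/3\quad\text{if }\delta=e^{-3t_*}.
\end{equation}

\emph{2. Approximation.}
Let $n\to\infty$ with $b,t_*$ fixed. For $0\le t\le t_*n^{-3}$, evaluate $b_k$ and $P$ at time $n^3t$, and set
\[
 \theta^a=n^{-1/2}\sum_kb_k\cos(kns),\qquad q^a=-n^2P\tau^a-\theta^a_{ss}\nu^a .
\]
Then $[q^a]\lesssim n^2$, $\mc F^a\lesssim n^3$ and $\|\p_t\tau^a\|_\infty\lesssim n^{5/2}$. Expanding $e^{i\theta^a}$ gives
\begin{align*}
 q^a&=-n^2P+in^{3/2}\sum_k(k^2-P)b_k\cos(kns)+O_{\wt H^{1/2}}(n^{3/2}),\\
 \p_t\tau^a&=-\frac{n^2}2\sum_kk(P-k^2)b_k^2+in^{5/2}\sum_kk(P-k^2)b_k\cos(kns)+O_{H^{-1/2}}(n^{3/2}).
\end{align*}
The first remainder is $O(n)$ in $L^2$ and $O(n^2)$ in $H^1_0$. The second consists of a function that is uniformly $O(n^{3/2})$ and of terms $n^2f\cos(jns)$ with $f\in C_c^\infty(I)$ and $j\ge1$.

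For $f\in C_c^\infty(I)$ we have $A(f\cos(kns))=knf\cos(kns)+O_{L^2}(\|f_s\|)$. By \eqref{eq:coer}, $A_{\theta^a}-A$ has norm $O(n^{-1/2})$. The leading terms cancel by \eqref{eq:env}, so $\|\varrho\|_{H^{-1/2}}\lesssim n^{3/2}$.

For large $n$ we have $\|\theta^a(0)\|_{H^{1/2}}\le C\eps$ with an absolute constant. So the exact solution $\theta$ with this datum is global, and its arc-chord constant is bounded below. Its energy is $O(n)$. Lemma~\ref{lem:stab} and \eqref{eq:crude} give
\[
 \|\tau-\tau^a\|_{H^{-1/2}}\lesssim n^{-3/2}\exp(C\log^{3/4}n)=o(n^{-1}),\qquad \|\tau-\tau^a\|_{H^1}\lesssim n^{1/2}.
\]
By \eqref{eq:interp}, $\tau-\tau^a$ is $o(1)$ in $L^\infty$ and $o(n^{-1/2})$ in $L^2$. By continuity in time, the same holds for $\theta-\theta^a$. Hence
\[
 \|\theta-\theta^a\|_{H^{\mu+1}}=o(n^{\mu+1/2}),\qquad -1\le\mu\le-1/2 .
\]

\emph{3. Conclusion.}
Compare the two values of $\delta$. The initial curvatures differ in $H^\mu(I)$ by at most $Ce^{-3t_*}\eps n^{\mu+1/2}$. By \eqref{eq:transfer}, at time $t=t_*n^{-3}$ they differ by at least $c\eps n^{\mu+1/2}$. The same bounds hold for the angles in $H^{\mu+1}(I)$. Here $c,C$ are independent of $t_*$ and $b$, provided $n$ is large. Since $t_*$ is arbitrary, the first two assertions follow.

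For $\delta=0$, the inequality $[\theta]_I^2\lesssim\|\theta\|\|\kappa\|$ and the bounds $\eps/2\le\|b_2(t_*)\|\le2\eps$ give $\|\kappa(t)\|\ge c\eps n^{1/2}$. So $t^{1/6}\|\kappa(t)\|\ge c\eps t_*^{1/6}$, which is unbounded.
\end{proof}

\subsection{Supported spaces and supercritical data}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
Let $x=1+s$. Fix a smooth $\chi$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\theta^a=\eps\chi(x/\ell)$, with $\ell\to0$.

Suppose first that $\mu<-1/2$, and fix a small $\eps$. The solution with datum $\theta^a$ has $|\int_I\kappa(t)|>\eps/2$ at all sufficiently small times. Fix one such $t<\ell$. Approximate $\theta^a$ in $H^{1/2}(I)$ by functions in $C_c^\infty(I)$ with values in $[0,\eps]$. By Theorem~\ref{thm:local}, their solutions converge at time $t$ in $H^{1/2}$ and are bounded in $H^1$, so they converge uniformly. For a good enough approximation,
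\[
 \|\kappa_0\|_{H^\mu(\R)}\lesssim\ell^{-1/2-\mu},\qquad \eps/2\le\Big|\int_I\kappa(t)\Big|\lesssim\|\kappa(t)\|_{H^\mu(\R)} .
\]

Now let $\mu=-1/2$. Fix a small $\delta>0$, put $\eps^2=\delta/\log(1/\ell)$, and take the datum
\[
 \theta(0)=\theta^a-\eps\chi\big(x/(\delta\ell)\big)\in C_c^\infty(I).
\]
Then $\|\kappa_0\|_{H^{-1/2}(\R)}\le[\theta(0)]\le C_\delta\eps\to0$ and $\mc E_0\lesssim\eps^2/(\delta\ell)$.

Apply Lemma~\ref{lem:stab} on $[0,\delta\ell^3]$, with the stationary comparison $\theta^a$, $q^a=-\theta^a_{ss}\nu^a$. We have $\mc F^a\lesssim\ell^{-3}$ and $\|\varrho\|_{H^{-1/2}}\lesssim\eps\ell^{-2}$. By \eqref{eq:basic} and duality, $\|\xi(0)\|_{H^{-1/2}}\lesssim\|d^{1/2}\xi(0)\|\lesssim\eps\delta\ell$. By \eqref{eq:crude} and the choice of $\eps$, the Gronwall factor is bounded independently of $\delta$ and $\ell$. Thus
\[
 \sup_{t\le\delta\ell^3}\Phi+\int_0^{\delta\ell^3}\|\xi\|_{H^1}^2\lesssim(\eps\delta\ell)^2 .
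\]
By \eqref{eq:interp}, $\|\xi(t)\|_\infty\lesssim\eps\delta^{2/3}$ at some time $0<t<\delta\ell^3$. If $\delta$ is small, then $|\theta(s,t)-\theta(-1,t)|\ge\eps/2$ for $x\ge2\ell$. Apply the Hardy inequality in \eqref{eq:basic} to a cutoff of the primitive of $\kappa(t)$ that vanishes for $s<-1$. This gives
\[
 \|\kappa(t)\|_{H^{-1/2}(\R)}^2\gtrsim\int_{-1}^0\frac{|\theta(s,t)-\theta(-1,t)|^2}{1+s}\,ds\gtrsim\eps^2\log(1/\ell)=\delta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(3)]
Let $\kappa_0$ be $2\pi$ times the Dirac mass at $0$, so that $\theta_0=2\pi\mathbf 1_{(0,1)}$ and $\tau_0\equiv1$. Suppose that curvatures of embedded $C^1$ filaments, with continuous angles $\theta_n$, converge to $\kappa_0$ in $H^\mu(I)$. After rotations, $\theta_n\to\theta_0$ and $\tau_n\to1$ in $L^2$.

By the maximal inequality, for large $n$ there are $s_1<0<s_2$ with $|\theta_n(s_j)-\theta_0(s_j)|<1$, and such that $|\tau_n-1|$ has mean at most $1/2$ on every interval with endpoint $s_j$. The function $\bar\tau_n=\Delta X_n/(s-s')$ is continuous and nonzero on $\overline I^2$. So it has a continuous argument, equal to $\theta_n$ on the diagonal. On the polygonal path $(s_1,s_1)\to(s_1,s_2)\to(s_2,s_2)$ its real part is positive. Hence $|\theta_n(s_2)-\theta_n(s_1)|<\pi$, which contradicts $\theta_n(s_2)-\theta_n(s_1)>2\pi-2$.
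\end{proof}

\appendix

\section{Proofs of auxiliary estimates}\label{app}

\subsection{Regularity on long intervals}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
Normalize $\|Af\|+[f]=1$. Write $1-\chi=\chi_-+\chi_+$ on $I$, where $\chi_\pm\in C_c^\infty(\R)$ are fixed bumps centered at the ends. We have $|\p_s\mc H\chi_\pm|\lesssim(1+d)^{-2}$ and $\Gamma\chi_\pm\lesssim(1+d)^{-2}$. The whole-line form of \eqref{eq:product} and \eqref{eq:basic} give $\|A(\chi_\pm f)\|+[\chi_\pm f]\lesssim1$. Proposition~\ref{prop:Z}(d), on an interval of length $2$, bounds $\chi_\pm f$ in $H^{3/4}(\R)$.

By subtraction, $\|A(\chi f)\|+[\chi f]\lesssim1$. Points outside $I$ are at distance at least $1/2$ from the support of $\chi f$. There, Cauchy--Schwarz gives $|\p_s\mc H(\chi f)|^2\lesssim\Gamma(\chi f)$. Thus $\chi f$ is bounded in $\dot H^1\cap\dot H^{1/2}\subset\dot H^{5/8}$. Sobolev embedding gives the H\"older bound.
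\end{proof}

\subsection{Estimates for the mobility operator}

\begin{proof}[Proof of Lemma~\ref{lem:mob}]
\emph{Upper bounds.} Write $4G(\Delta X)=-\pi^{-1}\log r\,\mathrm{Id}+F(\bar\tau)$, where $F=4G$ and $m\le|\bar\tau|\le1$. With $\tau'=\tau(s')$,
\begin{align*}
 (s-s')\,\p_sF(\bar\tau)&=DF(\bar\tau)[\tau-\bar\tau],\\
 r^2\p_s\p_{s'}F(\bar\tau)&=DF(\bar\tau)[\tau+\tau'-2\bar\tau]+D^2F(\bar\tau)[\tau-\bar\tau,\bar\tau-\tau'].
\end{align*}
For $f\in C_c^\infty(I)$, integration by parts gives
\[
 B_\theta f=-\int_I\p_s\p_{s'}F(\bar\tau)\,\Delta f\,ds'+\big[\p_sF(\bar\tau)\big]_{s'=-1}^{s'=1}f(s).
\]
Put $\varpi=|\tau-\bar\tau|+|\tau'-\bar\tau|$ for $s'\in I$, and $\varpi=|\tau-\bar\tau(s,\pm1)|$ for $\pm s'>1$. Since $|s\mp1|^{-1}=\int_{\pm s'>1}r^{-2}ds'$, we get $|B_\theta f|\lesssim\int_\R\varpi|\Delta f|r^{-2}ds'$. The stated bound on $\varpi$ follows from Hardy's inequality for $s'\in I$ and from Cauchy--Schwarz for $s'\notin I$. This gives the first inequality in \eqref{eq:B}. Symmetrizing the integral over $I^2$ gives the second, and hence the boundedness of $A_\theta$.

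The two displayed kernels are Lipschitz functions of $(\tau,\tau',\bar\tau)$ on the set $m\le|\bar\tau|\le1$. This gives the difference bound in \eqref{eq:coer}. Finally, $\p_tX=-\mc Hq-\int_I\p_{s'}F(\bar\tau)\,q(s')\,ds'$, and the kernel of the last term has $L^2(I^2)$ norm $O([\theta]_I)$. All these bounds extend by density.

\emph{Coercivity.} Given a smooth $h:\overline I\to\R^2$, we construct $\Psi$ such that $\nabla\Psi$ is Lipschitz and constant near infinity, $\nabla\Psi\circ X=h$, and $\|\nabla^2\Psi\|_{L^2(\R^2)}\lesssim[h]_I$.

Take a Whitney decomposition of $\R^2\setminus X(\overline I)$ into squares $Q$ of side $l_Q$, with partition of unity $\varphi_Q$. Let $X(s_Q)$ be a point of the curve nearest to $Q$, and let $J_Q=I\cap[s_Q-l_Q,s_Q+l_Q]$. Set
\[
 P_Q(x)=\frac1{|J_Q|}\int_{J_Q}\Big(\int_{-1}^sh\cdot\tau+h(s)\cdot(x-X(s))\Big)ds,\qquad \Psi=\sum_Q\varphi_QP_Q .
\]
Far from the curve $J_Q=I$, so $\Psi$ is affine there. For the remaining squares, the arc-chord condition gives an interval $J_Q^*\subset I$, of length comparable to $l_Q$, that contains $J_{Q'}$ for all neighbors $Q'$ of $Q$. Adding a constant to $h$ does not change $P_Q-P_{Q'}$. So, if $o_Q$ is the mean oscillation of $h$ on $J_Q^*$, then on $Q$
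\[
 |P_Q-P_{Q'}|+l_Q|\nabla(P_Q-P_{Q'})|\lesssim l_Qo_Q,\qquad |\nabla^2\Psi|\lesssim o_Q/l_Q .
\]
The intervals $J_Q^*$ of a given scale have bounded overlap. Hence
\[
 \|\nabla^2\Psi\|^2\lesssim\sum_Ql_Q^{-2}\iint_{J_Q^*\times J_Q^*}|\Delta h|^2\lesssim[h]_I^2 .
\]
As $h$ is smooth, $\nabla^2\Psi$ is bounded and $\nabla\Psi=h(s_Q)+O(l_Q)$ on $Q$. So $\nabla\Psi$ extends across the curve as claimed.

For $f\in C_c^\infty(I)$ take $h=i\mc Hf$. Then $v=i\nabla\Psi$ is divergence free, $v\circ X=-\mc Hf$, and $\|\nabla v\|\lesssim[f]$. Let $U$ be the Stokes flow with force density $f_s$ on the curve. Its weak formulation and energy identity \cite[Lemma 2.24]{Zh} give
\[
 [f]^2=\int_If_s\cdot v(X)=\int_{\R^2}\nabla U:\nabla v\lesssim\|\nabla U\|\,[f],\qquad
 4\|\nabla U\|^2=\dual{A_\theta f}{f}.\qedhere
\]
\end{proof}

\subsection{The adapted norm}

\begin{proof}[Proof of Lemma~\ref{lem:M}]
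Write $v=\Delta u$. From $s=\tanh(u/2)$ we obtain
\begin{equation}\label{eq:mob}
 \frac1{r^2}=\frac{u_s(s)u_s(s')}{4\sinh^2(v/2)},\qquad
 \frac1{s-s'}=\frac{u_s(s)}2\Big(\coth\frac v2-s\Big).
\end{equation}
In the variable $u$, the forms of $M$ and $L$ thus have the convolution kernels
\[
 \frac{9\cosh(3v/2)}{4\pi\sinh^2(3v/2)}\qquad\text{and}\qquad\frac1{4\pi\sinh^2(v/2)} .
\]
Integrating them against $1-\cos\zeta v$ gives the symbols $\zeta\tanh(\pi\zeta/3)$ and $\zeta\coth(\pi\zeta)-1/\pi$. These are comparable. So $W\simeq[\theta]_I^2$ on $C_c^\infty(I)$, and by density on $H^{1/2}(I)$. Also $|\pi r^2\mathsf m-1|\lesssim\min(v^2,1)\lesssim r^2/(d+r)^2$.

Let $\kappa\in C_c^\infty(I)$. Near the ends, $M\theta$ is $\sqrt d$ times a smooth function, so $M\theta\in\wt H^{1/2}$. We have $M\theta=u_sf$, where $f$ is obtained from $\theta_u$ by the multiplier $-i\tanh(\pi\zeta/3)$. In particular $\int f\,du=0$. By \eqref{eq:mob}, $\mc H(u_sf)/u_s$ is the convolution of $f$ with $\frac1{2\pi}\coth(v/2)$, whose multiplier is $-i\coth(\pi\zeta)$. Now
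\[
 \tanh\frac{\pi\zeta}3\coth\pi\zeta=1-\frac{2\sinh(\pi\zeta/3)}{\sinh\pi\zeta},\qquad
 \frac{2\sinh(\pi\zeta/3)}{\sinh\pi\zeta}=\frac{\sqrt3}\pi\int_\R\frac{e^{-i\zeta v}\,dv}{1+2\cosh v}.
\]
Returning to the variable $s$, we find $\mc HM\theta=-\p_s\big(\theta-\int_Ig\,\theta(s')\,ds'\big)$, with
\[
 g(s,s')=\frac{2\sqrt3}\pi\,\frac{1-s^2}{3(1-s^2)(1-s'^2)+4(s-s')^2},\qquad \int_Ig\,ds'=\frac23 .
\]
This is \eqref{eq:AM} with $k=\p_s^2g$ and $K1=0$.

The denominator of $g$ is comparable to $(d+r)^2$, and its first two derivatives in $s$ are $O(d+r)$ and $O(1)$. Hence $|k|\lesssim(d+r)^{-3}$. For $\kappa\in H^1_0$ we have $|\Delta\theta|\le r(d+r)^{1/2}\|\kappa_s\|$, so $|K\theta|\lesssim d^{-1/2}\|\kappa_s\|$. This bounds $K\theta$ in $L^{3/2}\subset H^{-1/2}(I)$. Since $A:\wt H^{1/2}\to H^{-1/2}(I)$ is an isomorphism, the boundedness of $M$ and \eqref{eq:AM} extend to $\kappa\in H^1_0$ by density.

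Near an end, the leading homogeneous part of $g$ is
\[
 g_0=\frac{\sqrt3}\pi\frac x{x^2+xx'+x'^2}.
\]
The difference $g-g_0$ is a rational function whose numerator vanishes to fourth order at the origin and whose denominator is comparable to $(x+x')^4$. So $k_0=\p_x^2g_0$ satisfies the stated kernel bounds. Substitute $x'=xt$, differentiate twice, and use $\int_0^\infty f''=0$. This gives
\[
 K_0f=\frac{\sqrt3}\pi\int_0^\infty\frac{t^2f''(xt)}{1+t+t^2}\,dt
 =-\frac{\sqrt3}\pi\int_0^\infty\frac{x+x'}{x^2+xx'+x'^2}\,f''(x')\,dx' .
\]
Hilbert's inequality gives the $L^2$ bound in \eqref{eq:K0}. With $w=e^{i\pi/6}$,
\[
 \frac{\sqrt3}2\,\frac{x+x'}{x^2+xx'+x'^2}=\operatorname{Re}\int_0^\infty e^{-txw}\,\overline{e^{-tx'w}}\,dt
\]
is a positive semidefinite kernel. This gives the sign in \eqref{eq:K0}.
\end{proof}

\end{document}
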